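\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\HH{{\mathcal H}}
\def\LL{{\mathcal L}}
\def\QQ{{\mathcal Q}}
\def\JJ{{\mathcal J}}
\def\dg{\dagger}
\def\ket#1{|#1\rangle}
\def\Res{\operatorname{Res}}

\begin{document}

\title{Solvable two-channel models of Bose-Einstein condensates:
a fourth-order Bethe ansatz scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The solvable condensate models of Zhou, Links, Gould and McKenzie are extended
by a second channel, in a way that differs from adding a site to the monodromy
matrix. We construct a new conserved operator and reduce the spectral problem to
a Baxter equation of fourth order. The resulting Bethe ansatz is proved to be
complete, and the norms are expressed through a $2\times2$ determinant. Three
Hermitian models are solved, among them the atomic-molecular condensate with two
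dissociation channels whose couplings are in the ratio $2:1$.
\end{abstract}

\section{Introduction}

Tunnelling and molecule formation in Bose-Einstein condensates (BECs) are often
described by Hamiltonians with a few bosonic modes. Exact solutions of these
models are valuable because they hold at every particle number, whatever the
size of the quantum fluctuations. Zhou, Links, Gould and McKenzie \cite{zlgm}
used $\Z$-graded representations of the Yang-Baxter algebra to solve the
Josephson model and two atomic-molecular models with arbitrary $S$-wave
scattering (see also \cite{review}). Lee, Yang and Zhang \cite{lyz} extended the
solution to a conversion process of any order. Each of these models contains a
single conversion process, so one degree of freedom remains once the conserved
particle numbers are fixed.

With competing processes, integrability is a real restriction. It is known for
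certain tunnelling networks \cite{ytfl,bil}, and for the Richardson-Gaudin
models of Dukelsky, Dussel, Esebbag and Pittel \cite{ddep}, in which a molecule
has many dissociation channels. In the latter family the atom-molecule couplings
are equal unless quartic pairing terms are added. For the related Tavis-Cummings
model with unequal couplings, a solution is available in the sector with two
excitations \cite{wpc}. In classical mechanics, the ratio $2:1$ between two
couplings is special. It is singled out by Painlev\'e analysis \cite{mcl}, and
an additional classical integral is known \cite{duis,verheest}. To our knowledge
the corresponding quantum model has not been solved.

Here we develop a Bethe ansatz scheme that solves this model as one member of a
general class. We couple an $su(1,1)$ channel to a representation of the
Yang-Baxter algebra which is quadratic in the spectral parameter. This gives
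integrable systems with two degrees of freedom, and the three models of
\cite{zlgm} are recovered when the new channel is trivial. An eigenstate is
determined by its component with the new channel empty. That component is an
ordinary Bethe vector, but its roots satisfy new equations. We prove that these
equations give every joint eigenstate and have no spurious solutions. The first
model we solve is the $2:1$ model just mentioned. In the second, dissociation
competes with an exchange reaction. The third is a ring of three pair
condensates with a flux. The last two include $S$-wave scattering. Finally, we
derive a formula for the norms of the eigenstates.

\section{Bethe ansatz for quadratic modules with a second channel}

Let $V=\bigoplus_{m\geq0}V_m$ be a graded complex vector space with
$V_0=\C\chi$, and let $N$ act as $m$ on $V_m$. Suppose that operators $h$ and
$\Gamma$ preserve the degree, that $R$ raises it by one, and that $S$ lowers it
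by one. For constants $\lambda_0$ and $U$ put
$$R'=[h,R],\quad S'=[S,h],\quad \lambda=\lambda_0+UN,\quad
\Theta=2\Gamma-Uh.$$
We call $V$ a {\it quadratic module} if
\begin{gather}
[R,R']=[S,S']=[\Gamma,R]=[\Gamma,S]=0, \label{r1}\\
RS+\Gamma\ \text{ and }\ SR+\Gamma\ \text{ are functions of }N, \label{r2}\\
[h,R']=R'\lambda+R\Theta,\qquad [S',h]=\lambda S'+\Theta S. \label{r3}
\end{gather}
It is {\it free} if the vectors $R^{m-j}R'^{\,j}\chi$, $0\leq j\leq m$, form a
basis of $V_m$ for each $m$. We write $h\chi=\epsilon\chi$. In Section 3 the
Hamiltonians of \cite{zlgm} will appear as examples of $h$.

The second channel is an $su(1,1)$ algebra, with $[K_z,K_\pm]=\pm K_\pm$ and
$[K_+,K_-]=-2K_z$. It acts on the module generated by a vector $\ket k$ of
lowest weight $k>0$, so that
$$K_-K_+^n\ket k=n(2k+n-1)K_+^{n-1}\ket k,\qquad
\{K_+,K_-\}=2K_z^2-2k(k-1).$$
Braces denote anticommutators. On the tensor product of this module with $V$ we
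define
\begin{align}
H&=2h+Y,\qquad Y=RK_-+SK_++\lambda K_z, \label{H}\\
G&=Y^2-2\{K_z,\,R'K_-+S'K_+\}+4\Theta K_z^2-4k(k-1)\Gamma. \label{G}
\end{align}
Both operators preserve the sectors
$$\HH_M=\bigoplus_{n=0}^M V_{M-n}\otimes K_+^n\ket k .$$

We first show that $[H,G]=0$ for every quadratic module. Set
$$P_\pm=RK_-\pm SK_+,\qquad P'_\pm=R'K_-\pm S'K_+,\qquad
\rho=\lambda+UK_z.$$
The operator $\rho$ is a constant on each sector, and
$Y=P_++\rho K_z-UK_z^2$. By (\ref{r2}),
$$W:=R'S-RS'=SR'-S'R=-[h,\Gamma].$$
It follows from the definitions and (\ref{r1}) that $[h,Y]=P'_-$ and
$$[H,K_z]=P_-,\quad [H,Y]=2P'_-,\quad [H,\Gamma]=-2W,\quad
[H,\Theta]=UP'_--4W.$$
To find $[H,P'_+]$ we use
\begin{align*}
[P_+,P'_+]&=-2WK_z,\\
[\lambda K_z,P'_+]&=-\rho P'_-+U\{K_z,P'_-\},\\
R'\lambda K_--\lambda S'K_+&=\rho P'_--\tfrac12U\{K_z,P'_-\}-\tfrac12UP'_-,\\
R\Theta K_--\Theta SK_+&=\tfrac12\{\Theta,P_-\}+\tfrac12UP'_-.
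\end{align*}
The last line uses $[R,\Theta]=UR'$ and $[\Theta,S]=US'$. By (\ref{r3}) the
last two lines add up to $[h,P'_+]$, and so
$$[H,P'_+]=\rho P'_-+\{\Theta,P_-\}-2WK_z.$$
The commutators of $H$ with the four terms of $G$ are therefore
\begin{align*}
[H,Y^2]&=2\{P'_-,P_+\}+2\rho\{K_z,P'_-\}-2U\{K_z^2,P'_-\},\\
[H,-2\{K_z,P'_+\}]&=-2\{P_-,P'_+\}-2\rho\{K_z,P'_-\}\\
&\qquad-2\{K_z,\{\Theta,P_-\}\}+8WK_z^2,\\
[H,4\Theta K_z^2]&=2U\{K_z^2,P'_-\}-16WK_z^2+2\{K_z,\{\Theta,P_-\}\},\\
[H,-4k(k-1)\Gamma]&=8k(k-1)W.
\end{align*}
In $\{P'_-,P_+\}-\{P_-,P'_+\}$ the terms containing $K_\pm^2$ cancel. What
remains is $2W\{K_+,K_-\}=4W(K_z^2-k(k-1))$. Hence the four commutators sum to
zero, and
\begin{equation}
[H,G]=0. \label{comm}
\end{equation}

From now on $V$ is free, so that $\dim\HH_M=(M+1)(M+2)/2$. We identify $V_m$
with the polynomials in $x$ of degree at most $m$, through
$R^{m-j}R'^{\,j}\chi\mapsto x^j$. Then $R$ is the inclusion and $R'$ is
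multiplication by $x$. Since $\Gamma$ commutes with $R$, it becomes a single
operator on $\C[x]$ which does not raise the degree. Since $hR=Rh+R'$, there is
an operator $h_0$ on $\C[x]$ such that $h$ acts on $V_m$ as $h_m$, where
$$h_s=h_0+sx,\qquad s\in\C.$$
Write $\lambda_m=\lambda_0+Um$ and $\Theta_m=2\Gamma-Uh_m$. The first relation
in (\ref{r3}) now reads
\begin{equation}
[h_0,x]+x^2=\lambda_mx+\Theta_m=\lambda_0x+2\Gamma-Uh_0. \label{hx}
\end{equation}
As $h_j$ preserves the polynomials of degree at most $j$, we have
\begin{equation}
h_sx^j=(s-j)x^{j+1}+\epsilon_jx^j+\cdots,\qquad
\epsilon_j=\epsilon+j\lambda_0+\tfrac12Uj(j-1). \label{lead}
\end{equation}
The value of $\epsilon_j$ comes from (\ref{hx}), which gives
$\epsilon_{j+1}-\epsilon_j=\lambda_j$.

For $\Psi=\sum_n\psi_n\otimes K_+^n\ket k$ in $\HH_M$, the equation
$H\Psi=E\Psi$ is
\begin{equation}
(n+1)(2k+n)R\psi_{n+1}=\bigl(E-2h-(k+n)\lambda\bigr)\psi_n-S\psi_{n-1},
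\label{rec}
\end{equation}
with $\psi_{-1}=\psi_{M+1}=0$. Thus an eigenvector is determined explicitly by
$E$ and its projection $\pi\Psi=\psi_0$. To obtain a closed equation for this
projection, note that $\pi K_+=0$ and $\pi K_z=k\pi$. This gives
$$\pi H=(2h+k\lambda)\pi+R\pi K_-,\qquad
\pi\{K_z,P'_+\}=(2k+1)R'\pi K_-.$$
Using $Y^2=H^2-4hH+4h^2+2P'_-$ we find
$$\pi G=\pi H^2-4h\pi H+\bigl(4h^2+4k^2\Theta-4k(k-1)\Gamma\bigr)\pi
-4kR'\pi K_-.$$
In the polynomial picture $R'\pi K_-=x\bigl(\pi H-(2h_M+k\lambda_M)\pi\bigr)$.
Consequently
\begin{equation}
\pi G=\LL_0\pi+\LL_1\pi H+\pi H^2, \label{op}
\end{equation}
where $\LL(E)=\LL_0+E\LL_1+E^2$ is the operator
\begin{equation}
\LL(E)=(E-2h_M)^2-4kx(E-2h_M-k\lambda_M)+4k^2\Theta_M-4k(k-1)\Gamma.
\label{L1}
\end{equation}
Completing the square with the help of (\ref{hx}) gives the compact form
\begin{equation}
\LL(E)=(E-2h_{M+k})^2+4k(k-1)\bigl([h_0,x]-\Gamma\bigr). \label{L2}
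\end{equation}
If $H\Psi=E\Psi$ and $G\Psi=F\Psi$, then $q=\pi\Psi$ obeys the Baxter equation
\begin{equation}
\LL(E)q=Fq. \label{baxter}
\end{equation}
In all our examples $h_0$ is of second order, so this equation is of fourth
order. Our main result is that it describes the spectrum exactly.

\medskip\noindent
{\bf Theorem.} {\it Let $V$ be a free quadratic module, $k>0$ and $M\geq0$. The
joint eigenspaces of $H$ and $G$ in $\HH_M$ are one-dimensional. Through
$$\pi\Psi=\prod_{i=1}^M(R'-x_iR)\,\chi$$
they correspond bijectively to the polynomials $q=\prod_{i=1}^M(x-x_i)$ that
satisfy the Bethe ansatz equations
\begin{equation}
\bigl(\LL(E)q\bigr)(x_i)=0,\qquad i=1,\dots,M, \label{bae}
\end{equation}
where $E$, which is the energy of $\Psi$, is given by
\begin{equation}
E=2\epsilon+(2M+k)\lambda_0+UM(M+k-1)-2\sum_{i=1}^Mx_i. \label{energy}
\end{equation}
At a root of multiplicity $r$, equation (\ref{bae}) means vanishing to order at
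least $r$. If $H$ and $G$ are Hermitian, there are exactly $(M+1)(M+2)/2$
solutions, and the states built from them by (\ref{rec}) form a basis of
$\HH_M$.}
\medskip

To prove this, write $q=\sum_{i=0}^Mq_ix^{M-i}$, with $q_i=0$ for all other $i$.
By (\ref{lead}) and (\ref{L1}), the coefficient of $x^{M+2}$ in $\LL(E)q$
vanishes. For $i=1,\dots,M+2$, the coefficient of $x^{M+2-i}$ in (\ref{baxter})
gives
\begin{equation}
b_iq_i=4(i-1+k)Eq_{i-1}-(E^2-F)q_{i-2}+\sum_{l<i}r_{il}(E)q_l. \label{five}
\end{equation}
Here $b_i=4i(i-1+2k)\neq0$, and $r_{il}$ is a polynomial of degree less than
$i-l$; we set $r_{M+2,M+1}=0$. Let $p_1,\dots,p_{M+2}\in\C[E,F]$ be generated by
the same recursion from $p_{-1}=0$, $p_0=1$. Then (\ref{baxter}) has a non-zero
solution if and only if
\begin{equation}
p_{M+1}(E,F)=p_{M+2}(E,F)=0, \label{two}
\end{equation}
and the solution is $q_i=q_0p_i(E,F)$.

Give $E$ weight one and $F$ weight two. The parts $\bar p_i$ of $p_i$ of top
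weight $i$ satisfy
\begin{equation}
b_i\bar p_i=4(i-1+k)E\bar p_{i-1}-(E^2-F)\bar p_{i-2}. \label{top}
\end{equation}
Suppose that $\bar p_{M+1}=\bar p_{M+2}=0$ at some point. If $E^2\neq F$,
running (\ref{top}) backwards gives $\bar p_0=0$, which is false. If $E^2=F$,
then $\bar p_{M+1}$ is a non-zero multiple of $E^{M+1}$, because $k>0$. So the
origin is the only common zero, and the two forms are coprime. The quotient of
$\C[E,F]$ by them therefore has the Hilbert series
\begin{equation}
\frac{(1-t^{M+1})(1-t^{M+2})}{(1-t)(1-t^2)}. \label{hilb}
\end{equation}
This quotient maps onto the associated graded algebra of
$\QQ=\C[E,F]/(p_{M+1},p_{M+2})$. Letting $t\to1$ we obtain
$\dim\QQ\leq(M+1)(M+2)/2$.

Next let $\omega_i\in\HH_M^*$ send $\Psi$ to the coefficient of $x^{M-i}$ in
$\pi\Psi$. By (\ref{op}) these functionals satisfy (\ref{five}), with $H$ and
$G$ acting from the right in place of $E$ and $F$. In view of (\ref{comm}),
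$$\omega_i=\omega_0\,p_i(H,G),\qquad
\omega_0\,p_{M+1}(H,G)=\omega_0\,p_{M+2}(H,G)=0.$$
Hence $f\mapsto\omega_0f(H,G)$ is a well defined map $\QQ\to\HH_M^*$. The
vectors annihilated by its image form an $H$-invariant subspace on which
$\pi=0$. By (\ref{rec}) this subspace contains no eigenvector of $H$, so it is
zero. The map is thus onto, and the dimension bound makes it an isomorphism of
$\C[E,F]$-modules,
\begin{equation}
\HH_M^*\cong\QQ. \label{iso}
\end{equation}
It follows that each solution of (\ref{two}) belongs to exactly one joint
eigenvector with $\omega_0(\Psi)=1$. It is the vector defined by
$\omega_0(f(H,G)\Psi)=f(E,F)$ for all $f$, and every joint eigenvector is a
multiple of one of these.

It remains to pass to the roots. For monic $q$, the coefficient of $x^{M+1}$ in
$\LL(E)q$ is $-4k(E-2\epsilon_M-2q_1-k\lambda_M)$. It vanishes precisely when
(\ref{energy}) holds. In that case $\LL(E)q$ has degree at most $M$, so it is a
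constant multiple of $q$ if and only if (\ref{bae}) holds. Finally, commuting
Hermitian operators have a joint eigenbasis. This proves the theorem.

The isomorphism (\ref{iso}) also shows that, without Hermiticity, the algebraic
multiplicities of the joint eigenvalues are those of the solutions of
(\ref{two}). Moreover the associated graded algebra of $\QQ$ has exactly the
series (\ref{hilb}). So no non-zero polynomial in $H,G$ of weight at most $M$
vanishes on $\HH_M$, and $G$ is an independent conserved operator.

For $k=1$ the solution is particularly simple, since (\ref{L2}) is a square.
Suppose $h$ is diagonalisable on $V_{M+1}$. By (\ref{lead}) its eigenvectors
have degree exactly $M+1$, so its eigenvalues $e_i$ are distinct. If $\phi_i$
are the monic eigenvectors, then
\begin{equation}
q=\frac{\phi_i-\phi_j}{e_i-e_j},\qquad E=e_i+e_j,\qquad F=(e_i-e_j)^2,
\qquad i<j, \label{pairs}
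\end{equation}
are $(M+1)(M+2)/2$ different solutions of (\ref{baxter}). Thus for $k=1$ the
two-channel energies are exactly the sums of two distinct one-channel energies.

\section{Explicit Yang-Baxter realisations}

After a rescaling of the spectral parameter, the Yang-Baxter algebra used in
\cite{zlgm} is defined by
\begin{equation}
(u-v)[T_{ij}(u),T_{ln}(v)]=T_{lj}(v)T_{in}(u)-T_{lj}(u)T_{in}(v). \label{yba}
\end{equation}
Consider a representation of the form
$$T(u)=\begin{pmatrix}A(u)&B(u)\\C(u)&D(u)\end{pmatrix}
=\begin{pmatrix}\alpha_2u^2+A_1u+A_0&B_1u+B_0\\
C_1u+C_0&\delta_2u^2+D_1u+D_0\end{pmatrix},$$
where $\alpha_2,\delta_2$ are numbers and $\sigma=\delta_2-\alpha_2\neq0$. We
assume that $C(u)$ raises the degree by one, $B(u)$ lowers it by one, $A(u)$ and
$D(u)$ preserve it, and $V$ is generated from $\chi$ by $C_0$ and $C_1$. Let
$\alpha(u)=\sum_j\alpha_ju^j$ and $\delta(u)=\sum_j\delta_ju^j$ be the
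eigenvalues of $A(u)$ and $D(u)$ on $\chi$. Then $V$ is a quadratic module, with
\begin{gather}
h=A_0+D_0,\quad R=C_1,\quad S=-B_1,\quad\Gamma=\delta_2A_0+\alpha_2D_0,
\nonumber\\
\lambda_0=\alpha_1-\delta_1,\qquad U=\alpha_2+\delta_2,\qquad
\epsilon=\alpha_0+\delta_0. \label{dict}
\end{gather}

Indeed, comparing coefficients in (\ref{yba}) gives $[C_0,C_1]=0$ and
\begin{align*}
[A_1,C_j]&=\alpha_2C_j,&[A_0,C_1]&=\alpha_2C_0,&[A_0,C_0]&=C_0A_1-C_1A_0,\\
[D_1,C_j]&=-\delta_2C_j,&[D_0,C_1]&=-\delta_2C_0,&[D_0,C_0]&=C_1D_0-C_0D_1.
\end{align*}
Therefore $A_1=\alpha_1+\alpha_2N$, $D_1=\delta_1-\delta_2N$ and
$$R'=-\sigma C_0,\qquad\lambda=A_1-D_1,\qquad\Theta=\sigma(A_0-D_0).$$
The relations for $R$ in (\ref{r1}) and (\ref{r3}) follow at once. For the rest
we use two standard facts \cite{molev}. The exchange $B\leftrightarrow C$ is an
anti-automorphism of (\ref{yba}), which gives the relations for $S$. The quantum
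determinant
$$A(u)D(u+1)-C(u)B(u+1)=D(u)A(u+1)-B(u)C(u+1)$$
is central, hence a scalar on $V$, and its coefficient of $u^2$ gives
(\ref{r2}).

In terms of the $su(1,1)$ Lax operator
$$\Lambda_K(u)=\begin{pmatrix}u+K_z&K_-\\-K_+&u-K_z\end{pmatrix},$$
the Hamiltonian is
$$H=2\operatorname{tr}T(0)
+\operatorname{tr}\Bigl(\frac{dT}{du}(0)\,\Lambda_K(0)\Bigr).$$
With $1$ in place of the factor $2$, this would be a coefficient of the usual
transfer matrix $\operatorname{tr}\,T(u)\Lambda_K(u)$. The factor $2$ is what
calls for the new scheme.

To make the Bethe ansatz equations explicit for free $V$, put $x=\sigma v$. Then
$C(u)$ is multiplication by $u-v$, and the Bethe vector
$C(v_1)\cdots C(v_m)\chi$ is proportional to $Q(v)=\prod_i(v-v_i)$. The
operators $A(u)$ and $D(u)$ multiply this vector by $\alpha(u)Q(u+1)/Q(u)$ and
$\delta(u)Q(u-1)/Q(u)$, up to unwanted terms which contain a factor $C(u)$
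\cite{zlgm}. As in Sklyanin's separation of variables \cite{sklyanin}, setting
$u=v$ removes those terms. With $e^{\pm\partial}Q(v)=Q(v\pm1)$ we obtain
\begin{align}
h_s&=\alpha(v)(e^{\partial}-1)+\delta(v)(e^{-\partial}-1)+\epsilon+s\sigma v,
\nonumber\\
\Gamma&=\delta_2\alpha(v)(e^{\partial}-1)+\alpha_2\delta(v)(e^{-\partial}-1)
+\delta_2\alpha_0+\alpha_2\delta_0. \label{diff}
\end{align}
These operators satisfy (\ref{hx}) for any $\alpha,\delta$ of degree at most
two, since $[h_0,x]=\sigma(\alpha e^{\partial}-\delta e^{-\partial})$. Define
\begin{align*}
t(v)&=\alpha(v)+\delta(v)-(M+k)\sigma v+E/2-\epsilon,\\
t_+(v)&=t(v)+t(v+1)+\alpha_2k(k-1),\\
t_-(v)&=t(v)+t(v-1)+\delta_2k(k-1).
\end{align*}
Then $E-2h_{M+k}=2(t-\alpha e^\partial-\delta e^{-\partial})$. Expanding
(\ref{L2}), we find that (\ref{bae}) becomes
\begin{multline}
\alpha(v_i)\bigl[\alpha(v_i+1)Q(v_i+2)-t_+(v_i)Q(v_i+1)\bigr]\\
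+\delta(v_i)\bigl[\delta(v_i-1)Q(v_i-2)-t_-(v_i)Q(v_i-1)\bigr]=0,
\label{baed}
\end{multline}
with $E$ given by (\ref{energy}) at $x_i=\sigma v_i$.

Both realisations of \cite{zlgm} are of the above form, since their function
$\omega$ takes a constant value in each sector. For example, after rescalings
the atomic-molecular realisation is
\begin{equation}
T(u)=\begin{pmatrix}U(u+N_c)+\mu-U^{-1}&-c\\c^\dg&-U^{-1}\end{pmatrix}
\Lambda_J(u). \label{am}
\end{equation}
Here $c$ is a boson, $N_c=c^\dg c$, and $J$ is an $su(1,1)$ algebra of lowest
weight $\kappa>0$. It gives
$$h=c^\dg J_-+cJ_++\mu J_z+UN_cJ_z.$$
At fixed particle numbers, the two atomic-molecular Hamiltonians of \cite{zlgm}
have this form up to a scale and a constant. Since $C_1=c^\dg$ and
$C_0=c^\dg J_z+U^{-1}J_+$, we have $C_1V_m+C_0V_m=V_{m+1}$. As
$\dim V_m=m+1$, the module is free. The same argument applies to the Josephson
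realisation, with the creation operators of the two wells in place of $c^\dg$
and $J_+$.

The theorem thus solves a two-channel extension of each model of \cite{zlgm}.
For (\ref{am}) it is
\begin{multline}
H=2(c^\dg J_-+cJ_+)+c^\dg K_-+cK_++\mu(2J_z+K_z)\\
+U\bigl[2N_cJ_z+(N_c+J_z)K_z-J_-K_+\bigr], \label{oneway}
\end{multline}
with arbitrary $\mu$ and $U\neq0$. If $K$ is instead represented trivially, then
$H=2h$. Evaluating $2h_MQ=EQ$ at the roots then returns the equations
$\alpha(v_i)Q(v_i+1)+\delta(v_i)Q(v_i-1)=0$ of \cite{zlgm}.

The last term of (\ref{oneway}) transfers pairs in one direction only, so this
Hamiltonian is not Hermitian. We now turn to three Hermitian members of the
class.

\section{Three two-channel models of Bose-Einstein condensates}

Each $su(1,1)$ algebra below may be realised on its own modes. For identical
atoms we take $J_+=(a^\dg)^2/2$ and $J_z=(2N_a+1)/4$, with lowest weights $1/4$
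and $3/4$. For distinct atoms we take $J_+=a^\dg b^\dg$ and
$J_z=(N_a+N_b+1)/2$, with lowest weights $(|N_a-N_b|+1)/2$. Sums of such
operators over any number of modes are also allowed, since the Fock space still
decomposes into modules of positive lowest weight.

In all three models the couplings are real, $h$ and $\Gamma$ are Hermitian, and
$S=R^\dg$. Hence $H$ and $G$ are Hermitian, and the relations for $S$ are the
adjoints of those for $R$. The overall energy scale is set to one. As in
\cite{zlgm}, further scattering terms are obtained by adding functions of the
conserved particle numbers, or by letting $\mu$ depend on them.

\subsection{Model 1: Two dissociation channels}

Consider a molecular mode $c$ which dissociates into two channels,
\begin{equation}
H=2(c^\dg J_-+cJ_+)+c^\dg K_-+cK_++\mu(2J_z+K_z). \label{m1}
\end{equation}
With distinct atoms this is the quantum five-wave interaction with coupling
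ratio $2:1$. With identical atoms it is the corresponding $1:1:2$ resonance. It
has the form (\ref{H}) with
$$h=c^\dg J_-+cJ_++\mu J_z,\quad R=c^\dg,\quad\Gamma=J_z,\quad
\lambda_0=\mu,\quad U=0,$$
and $N=N_c+J_z-\kappa$. Here $R'=J_+$ and $[h,R']=\mu J_++2c^\dg J_z$. So
(\ref{r1})--(\ref{r3}) hold, and the module is clearly free.

In the polynomial picture, with $w=2\kappa+\mu x-x^2$,
$$h_s=x\frac{d^2}{dx^2}+w\frac{d}{dx}+sx+\mu\kappa,\qquad
[h_0,x]-\Gamma=x\frac d{dx}+w-\kappa.$$
The eigenstates are obtained by (\ref{rec}) from
$\psi_0=\prod_i(J_+-x_ic^\dg)\chi$, and their energies are
\begin{equation}
E=\mu(2\kappa+2M+k)-2\sum_{i=1}^Mx_i.
\end{equation}
Put $y=2(M+k-1)x+(2\kappa+1)\mu-E$. The Bethe ansatz equations state that, at
each $x=x_i$,
\begin{multline}
x^2q''''+2x(w+1)q'''+\bigl[w(w+1)+x(y+\mu-2x)\bigr]q''\\
+\bigl[wy+(2M+k^2+k-2)x\bigr]q'=0. \label{bae1}
\end{multline}
By the theorem this solution is complete for every $\mu$ and all particle
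numbers. For instance, when $M=1$ and $\mu=0$, equation (\ref{bae1}) reduces to
$x(4\kappa+k-2x^2)=0$. This gives $E=0,\pm\sqrt{8\kappa+2k}$, which are the
eigenvalues of the $3\times3$ matrix of (\ref{m1}).

When the two atomic species of the weaker channel differ in number by one, we
have $k=1$. By (\ref{pairs}) the five-wave spectrum then consists of sums of two
distinct energies of the three-wave Hamiltonian $h$.

\subsection{Model 2: Dissociation with an exchange reaction}

Next let the molecule either dissociate into the channel $K$, or react with a
particle in a mode $d$ to give a pair in the channel $J$:
\begin{multline}
H=2(c^\dg d^\dg J_-+c\,d\,J_+)+\Omega(c^\dg K_-+cK_+)\\
+2J_z(N_c+N_d+1)+K_z(N_d-N_c)-\Omega^2(2J_z+K_z). \label{m2}
\end{multline}
The relative strength $\Omega\neq0$ of the two processes is arbitrary. The
operator $N_d+J_z-\kappa$ is conserved, and we denote its value by $\nu$. We
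take $N=N_c+J_z-\kappa$ and
\begin{gather*}
h=c^\dg d^\dg J_-+c\,d\,J_++J_z(N_c+N_d+1-\Omega^2)+\kappa(\kappa-1),\\
R=\Omega c^\dg,\qquad\Gamma=\Omega^2J_z,\qquad\lambda=N_d-N_c-\Omega^2.
\end{gather*}
Thus $\lambda_0=\nu-\Omega^2$ and $U=-1$, and (\ref{H}) equals (\ref{m2}) plus
the constant $2\kappa(\kappa-1)$. The operator $R'=\Omega(dJ_++c^\dg J_z)$
commutes with $R$. Using $J_+J_-=J_z^2-J_z-\kappa(\kappa-1)$, both $[h,R']$ and
$R'\lambda+R(2\Gamma+h)$ are equal to
$$\Omega\bigl[(c^\dg)^2d^\dg J_-+dJ_+(N_d-\Omega^2)
+c^\dg\bigl(J_z(2N_d+1)+\kappa(\kappa-1)\bigr)\bigr].$$
This proves (\ref{r3}), and the remaining relations are immediate.

To obtain a free module, let $d$ act on vectors $f_l$, $l\in\Z$, by
$df_l=f_{l-1}$ and $d^\dg f_l=(l+1)f_{l+1}$. The space $V$ spanned by
$(c^\dg)^i(dJ_+)^j\chi$, where $\chi$ has $N_d=\nu$, is then free. The Fock
space is its quotient by the vectors with $N_d<0$. The two agree in degrees up
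to $\nu$.

The vector $(\Omega dJ_+)^j\chi$ corresponds to the polynomial
$\prod_{i=0}^{j-1}(x-\kappa-i)$, on which $\Gamma=\Omega^2(\kappa+j)$. The
operator $\Gamma$ of (\ref{diff}) acts on these polynomials in the same way if
\begin{equation}
\alpha(v)=(v+\kappa)(\nu+\kappa-v),\qquad\delta(v)=\Omega^2(v-\kappa),
\qquad\sigma=1. \label{ad2}
\end{equation}
The values of $\lambda_0$, $U$ and $\epsilon$ also agree with (\ref{dict}).
Equation (\ref{hx}) determines $h_0$ recursively from these data, so $h_s$ is
given by (\ref{diff}) as well. The Bethe ansatz equations are therefore
(\ref{baed}) with (\ref{ad2}), and the energies of (\ref{m2}) are
\begin{equation}
2\kappa(\nu+1-\Omega^2)+(2M+k)(\nu-\Omega^2)-M(M+k-1)-2\sum_{i=1}^Mv_i.
\end{equation}
For $M\leq\nu$ the solutions correspond bijectively to an eigenbasis. For
$M>\nu$ the Fock sector is a quotient of $\HH_M$. Every energy is then still of
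this form, but some solutions belong to the discarded subspace.

\subsection{Model 3: Three pair condensates on a ring}

Finally, let $J$, $L$ and $K$ describe pairs in three wells, with lowest weights
$\kappa$, $\kappa'$ and $k$. For a flux $\theta$ with $\sin\theta\neq0$ and any
bias $\mu$, take
\begin{multline}
H=2(e^{i\theta}J_+L_-+e^{-i\theta}J_-L_+)+(J_++L_+)K_-+(J_-+L_-)K_+\\
-2\cos\theta\,\bigl[2J_zL_z+(J_z+L_z)K_z\bigr]+2\mu(J_z-L_z). \label{m3}
\end{multline}
The first line is pair tunnelling, and the second contains the $S$-wave
scattering. We use the realisation
$$T(u)=-\begin{pmatrix}e^{-i\theta}&0\\0&e^{i\theta}\end{pmatrix}
\Lambda_J(u+\xi)\Lambda_L(u-\xi),\qquad\xi=\frac{i\mu}{2\sin\theta}.$$
Then $\sigma=-2i\sin\theta$, and (\ref{dict}) gives
\begin{align*}
h&=e^{i\theta}J_+L_-+e^{-i\theta}J_-L_+-2\cos\theta\,(J_zL_z-\xi^2)
+\mu(J_z-L_z),\\
\Gamma&=2J_zL_z-2\xi^2-J_+L_--J_-L_+,\\
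R&=S^\dg=e^{i\theta}(J_++L_+),\qquad\lambda=-2\cos\theta\,(J_z+L_z).
\end{align*}
After a phase is absorbed into $K_\pm$, the operator (\ref{H}) equals (\ref{m3})
plus the constant $4\xi^2\cos\theta$. On $V_m$ we have
$$C_0=C_1(L_z-\xi)+e^{i\theta}(2\xi-\kappa-\kappa'-m)L_+.$$
The coefficient of $L_+$ never vanishes, because $\xi$ is imaginary. Hence
$C_1V_m+C_0V_m=V_{m+1}$, and the module is free.

For all such $\theta$ and $\mu$, and all particle numbers, the complete solution
is therefore given by (\ref{baed}) with
\begin{align*}
\alpha(v)&=-e^{-i\theta}(v+\xi+\kappa)(v-\xi+\kappa'),\\
\delta(v)&=-e^{i\theta}(v+\xi-\kappa)(v-\xi-\kappa').
\end{align*}
The energies of (\ref{m3}) are
\begin{multline}
2\mu(\kappa-\kappa')+4i\sin\theta\sum_{j=1}^Mv_j\\
-2\cos\theta\,\bigl[2\kappa\kappa'+(2M+k)(\kappa+\kappa')+M(M+k-1)\bigr].
\end{multline}

\section{Wave function norms}

In the usual algebraic Bethe ansatz, norms and scalar products are given by
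determinants of size $M$ \cite{kbi}. In the present scheme the norm involves
only the Jacobian of the two equations (\ref{two}),
$$\JJ=\det\frac{\partial(p_{M+1},p_{M+2})}{\partial(E,F)}.$$
We consider the models of Section 4, with $M\leq\nu$ in Model 2. The vectors
$\chi$ and $\ket k$ have unit norm, and each eigenstate is scaled so that $q$ is
monic. By (\ref{iso}) the solutions of (\ref{two}) are simple, so $\JJ\neq0$ at
each of them.

For $f\in\C[E,F]$ let $\Res f=\sum f/\JJ$, summed over the solutions of
(\ref{two}). We need two properties of this global residue \cite{cds,gh}. First,
by the weighted Euler-Jacobi theorem, $\Res f=0$ if $f$ has weight less than
$2M$. At weight $2M$ it equals the residue of the top part of $f$ with respect
to $(\bar p_{M+1},\bar p_{M+2})$. Second, by the transformation law, a residue
is unchanged if the pair of denominators is multiplied by a polynomial matrix
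and the numerator by its determinant.

By (\ref{top}), the matrix taking $(\bar p_{i-2},\bar p_{i-1})$ to
$(\bar p_{i-1},\bar p_i)$ has determinant $(E^2-F)/b_i$. The Jacobian of
$(\bar p_1,\bar p_2)$ is $1/(2b_2)$. Writing $(a)_n=a(a+1)\cdots(a+n-1)$, we get
\begin{equation}
\Res\,(E^2-F)^M=2\prod_{i=2}^{M+2}b_i=8\cdot4^M(M+2)!\,(2k+1)_{M+1}.
\label{res}
\end{equation}

Now let $\Phi=\chi\otimes K_+^M\ket k$ be the state with all pairs in the second
channel. Give $R^iR'^{\,j}\chi\otimes K_+^n\ket k$ the weight $i+2j$. By
(\ref{lead}), $h$ raises the weight by at most one, with leading part
$\bar h=R'\,\partial/\partial R$. The operator $\Gamma$ does not raise the
weight, so by (\ref{r2}) $S$ lowers it. Thus $H$ and $G$ raise the weight by at
most one and two respectively. The state $\Phi$ has weight zero, and $\omega_0$
extracts the component of weight $2M$. So the functional
$f\mapsto\omega_0(f(H,G)\Phi)$ on $\QQ$ vanishes in weights below $2M$. By
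(\ref{hilb}) these span a subspace of codimension one, and therefore
\begin{equation}
\omega_0\bigl(f(H,G)\Phi\bigr)=\gamma\Res f \label{prop}
\end{equation}
for some constant $\gamma$.

To find $\gamma$, note that the part of $H^2-G$ which raises the weight by two
is $4\bar h^2+4\bar hRK_-+4R'K_zK_-$. It sends
$R'^{\,j}\chi\otimes K_+^n\ket k$ to
$$4n(k+n)(2k+n-1)\,R'^{\,j+1}\chi\otimes K_+^{n-1}\ket k.$$
For $f=(E^2-F)^M$ the left side of (\ref{prop}) is thus
$4^MM!\,(k+1)_M(2k)_M$. Comparing with (\ref{res}), and using that (\ref{prop})
holds for all $f$, we obtain the eigenstate expansion
\begin{equation}
\Phi=\gamma\sum_\Psi\frac{\Psi}{\JJ},\qquad
\gamma=\frac{M!\,(k+1)_M(2k)_M}{8(M+2)!\,(2k+1)_{M+1}}. \label{expand}
\end{equation}
This gives the exact time evolution of $\Phi$.

Regard the last component $\psi_M\in\C\chi$ of an eigenstate as a number. Then
$\langle\Psi|\Phi\rangle=M!\,(2k)_M\,\psi_M^*$. Taking the scalar product of
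(\ref{expand}) with $\Psi$ yields the norm formula
\begin{equation}
\langle\Psi|\Psi\rangle=\frac{8(M+2)!\,(2k+1)_{M+1}}{(k+1)_M}\;\psi_M^*\,\JJ .
\end{equation}
It holds in the Fock inner product, including at degenerate energies, since
these are always separated by $G$.

\section{Conclusion}

We have shown that the quadratic Yang-Baxter realisations behind the solvable
one-channel condensate models can be coupled integrably to a second channel in a
new way. The joint spectrum is described completely by a fourth-order Baxter
equation. This gives the eigenstates, energies and norms for three Hermitian
models, including the quantum five-wave interaction with coupling ratio $2:1$.
The Hermitian models require the stated relations between their couplings, while
the extension (\ref{oneway}) with arbitrary scattering contains a one-way term.

The proof of (\ref{comm}) is purely algebraic, so it also applies to $su(2)$
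channels, such as the Tavis-Cummings model with two groups of atoms coupled in
the ratio $2:1$. We have not treated completeness in that case. The operator
(\ref{L2}), a square with a correction proportional to $k(k-1)$, resembles the
classical spectral curve of the two-particle Inozemtsev system \cite{acl}. It
would be interesting to find an operator that intertwines the two systems.

\end{document}
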